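# A singly charged Higgs boson and inverse seesaw neutrinos as origins of large $(g-2)_{e,\mu}$ without a second Higgs doublet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse seesaw neutrinos and a singly charged scalar singlet can give chirally enhanced lepton magnetic moments in two Higgs doublet models, provided that two non-degenerate charged scalars mix. We show that the second doublet, the mixing and the mass splitting can all be removed. With the Standard Model doublet alone, the antisymmetric Zee coupling gives independent shifts of $a_e$ and $a_\mu$, of either sign, for scalar masses of many TeV. Arbitrary neutrino oscillation data are reproduced, a symmetry protects charged lepton flavor, and the Fermi constant can be left unchanged at tree level. We determine exactly the attainable range of the enhanced shifts. For the original two-doublet mechanism, we replace the conditions found by numerical scans with an optimal inequality valid for every heavy neutrino spectrum. A closed-form vacuum stability condition then bounds the sum of the two charged Higgs masses.

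## I. Introduction

The final Fermilab value of the muon anomalous magnetic moment (AMM) [1], compared with the 2025 Standard Model (SM) prediction [2], gives
$$\Delta a_\mu=(3.8\pm6.3)\times10^{-10}. \tag{1}$$
This supersedes the 2021 deviation $(2.51\pm0.59)\times10^{-9}$. For the electron [3], the result depends on whether the fine-structure constant is taken from rubidium or caesium [4]. The values compiled in Ref. [5] are
$$\Delta a_e^{\rm Rb}=(3.4\pm1.6)\times10^{-13},\qquad \Delta a_e^{\rm Cs}=(-10.2\pm2.6)\times10^{-13}. \tag{2}$$
No anomaly is now established. It is therefore more useful to know the whole range that a mechanism can produce than to fit one pair of numbers.

Hue, Cárcamo Hernández, Long and Hong [6], following Mondal and Okada [7], added inverse seesaw (ISS) neutrinos and a charged singlet $h^\pm$ to the two Higgs doublet model (THDM). Taking degenerate heavy neutrinos and scanning charged Higgs masses up to 5 TeV, they found four requirements for large AMM:

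1. sufficiently heavy neutrinos;
2. sufficiently large non-unitarity of the active mixing matrix;
3. non-degenerate charged Higgs bosons;
4. non-zero mixing between these bosons.

Later work added flavor violating decays [5], a neutrinophilic doublet [8], Zee-type neutrino masses [9], and flavor protection by a gauged $L_\mu-L_\tau$ symmetry in a left-right model [10]. All of these models contain at least two Higgs doublets. One doublet is known to suffice if charged vector-like leptons are added instead [11].

Here we remove requirements 3 and 4, together with the second doublet, and add no other field. We use the product of the Zee coupling [12] and the singlet Yukawa coupling of Ref. [6]. Both couplings appear in two-doublet models, with a light right-handed neutrino in Ref. [13] and with a heavy one in Ref. [9]. To our knowledge their product has not been used to build a one-doublet model of both AMM. The corresponding four-lepton operator was studied in Ref. [14], where its renormalization group contribution was found to be too small. Our effect is a finite threshold term at the mass of $h^\pm$, which that running does not contain.

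We also give requirements 1–4 an exact form in the original model and add the condition of vacuum stability. Charge-breaking minima of the same scalar sector were studied numerically in Refs. [15, 16].

Section II defines the models and their neutrino sector. Section III derives the one-loop results and bounds, and gives explicit parameter values. Section IV concludes.

## II. The models with ISS neutrinos and a singlet $h^\pm$

We use left-handed Weyl fields $L_a=(\nu_a,e_a)$ and $e^c_a$, with $a=e,\mu,\tau$, and any number of gauge singlets $N_I$. With $A\cdot B=A_1B_2-A_2B_1$ and diagonal charged lepton masses $m_a$,
$$-\mathcal L=y^e_a\,e^c_a\Phi_e^\dagger L_a+y_{Ia}N_I(L_a\cdot\Phi_N)+\tfrac12M_{N,IJ}N_IN_J+Y_{Ia}N_Ie^c_ah^-+\tfrac12F_{ab}(L_a\cdot L_b)h^++{\rm h.c.}, \tag{3}$$
where $F_{ab}=-F_{ba}$. We consider two cases.

- **Model T** is that of Ref. [6]. Each of $\Phi_e,\Phi_N$ is one of two doublets $\Phi_{1,2}$, and $F_{ab}=0$.
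- **Model S** has only the SM doublet, $\Phi_e=\Phi_N=\Phi$, and $F_{ab}\ne0$.

The neutral fermion mass matrix is diagonalized exactly by a unitary matrix $U$:
$$\mathcal M=\begin{pmatrix}0&M_D^T\\M_D&M_N\end{pmatrix},\qquad U^T\mathcal MU={\rm diag}(m_{n_i}),\qquad M_D=y\langle\Phi_N^0\rangle .$$
The states $i\le3$ are light and are treated as massless inside loops. The first three rows of $\mathcal MU=U^*{\rm diag}(m_{n_i})$ give
$$\sum_IM_{D,Ia}U_{Ii}=m_{n_i}U^*_{ai}, \tag{4}$$
where $U_{Ii}$ denotes the row belonging to $N_I$. We define
$$\theta_a^2=\sum_{i>3}|U_{ai}|^2,\qquad \hat Y_{ia}=\sum_IU_{Ii}Y_{Ia},\qquad Y_a^2=\sum_I|Y_{Ia}|^2=\sum_i|\hat Y_{ia}|^2. \tag{5}$$
Here $\theta_a^2=2\eta_{aa}$ measures non-unitarity. No expansion in $\theta_a$ will be made.

For an explicit version of model S, take the six ISS singlets $N_a,S_a$ [17] and impose $U(1)_e\times U(1)_\mu\times U(1)_\tau$. The fields $L_a,S_a$ carry one unit of flavor $a$, and $e^c_a,N_a$ carry minus one unit. The scalar $h^+$ has charges $(-1,-1,0)$. Besides the charged lepton Yukawa couplings, the invariant terms and one soft breaking term $\mu_X$ are
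$$\begin{aligned}-\mathcal L\supset{}&\sum_a\big[y_aN_a(L_a\cdot\Phi)+M_{R,a}N_aS_a\big]+F(L_e\cdot L_\mu)h^+\\&+(\kappa_eN_\mu e^c-\kappa_\mu N_e\mu^c)h^-+\tfrac12\mu_{X,ab}S_aS_b+{\rm h.c.}\end{aligned} \tag{6}$$
All parameters except $\mu_X$ are taken real. The couplings $\kappa_a$ are crossed: the muon couples to $N_e$ and the electron to $N_\mu$.

Let $m_{D,a}=y_av/\sqrt2$, with $v=246.2$ GeV. At $\mu_X=0$, each $N_a$ pairs with a field $S'_a$ to form a Dirac fermion of mass $M_a=(m_{D,a}^2+M_{R,a}^2)^{1/2}$, where
$$\nu_a=c_a\nu'_a+\theta_aS'_a,\qquad S_a=-\theta_a\nu'_a+c_aS'_a,\qquad \theta_a=\frac{m_{D,a}}{M_a},\qquad c_a=\sqrt{1-\theta_a^2}. \tag{7}$$
To first order in $\mu_X$, the light states $\nu'_a$ have the mass matrix
$$(m_\nu)_{ab}=\theta_a\theta_b\,\mu_{X,ab}. \tag{8}$$
Any masses, mixing angles and phases follow from choosing $\mu_{X,ab}=(m_\nu)_{ab}/(\theta_a\theta_b)$. Placing all flavor mixing in $\mu_X$ is a known device [10, 18].

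Every charged lepton flavor violating (cLFV) amplitude vanishes at $\mu_X=0$, to all loop orders. Since $\mu_X$ carries two units of total lepton number, the amplitudes for $e_b\to e_a\gamma$, $\mu\to3e$, $\mu$–$e$ conversion, and flavor violating $Z$ and Higgs decays start at order $\mu_X\mu_X^*$. Below we will have $\mu_X\lesssim10$ keV, so they are negligible. The new couplings also give no one-loop electric dipole moment at $\mu_X=0$, because they are real.

Exchange of $h^\pm$, of mass $m_h$, generates the operator $(F^2/m_h^2)|\nu_e\mu-e\nu_\mu|^2$. Its cross term is $-(F^2/m_h^2)(\bar\nu_\mu\bar e)(\nu_e\mu)+{\rm h.c.}$ After a Fierz transformation, $W$ exchange gives the same operator with coefficient $-4/v^2$. Muon decay therefore measures
$$G_F=\frac{c_ec_\mu(1+\delta)}{\sqrt2v^2},\qquad \delta=\frac{F^2v^2}{4m_h^2}, \tag{9}$$
where $\delta$ agrees with Ref. [19]. The two effects have opposite signs. If
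$$(1+\delta)\,c_ec_\mu=1, \tag{10}$$
then $G_F$, $m_W$ and the charged lepton $Z$ couplings all keep their SM values at tree level.

## III. Charged Higgs bosons and the one-loop shifts of $a_{e,\mu}$

Write the couplings of the charged mass eigenstates, of masses $m_k$, as
$$-\mathcal L=n_i\,(g^{L,k}_{ia}e_ah_k^++g^{R,k}_{ia}e^c_ah_k^-)+{\rm h.c.}$$
The standard one-loop result for $m_a\ll m_k$ [6, 20] is
$$a_a(h_k)=-\frac{m_a}{4\pi^2m_k^2}\sum_i\Big[{\rm Re}(g^{L,k}_{ia}g^{R,k}_{ia})\,m_{n_i}f_\Phi(x_{ik})+m_a\big(|g^{L,k}_{ia}|^2+|g^{R,k}_{ia}|^2\big)\tilde f_\Phi(x_{ik})\Big], \tag{11}$$
with $x_{ik}=m_{n_i}^2/m_k^2$ and
$$f_\Phi(x)=\frac{x^2-1-2x\ln x}{4(x-1)^3}=\frac12\int_0^1\frac{z(1-z)\,dz}{z+(1-z)x},\qquad \tilde f_\Phi(x)=\frac14\int_0^1\frac{z^2(1-z)\,dz}{z+(1-z)x}. \tag{12}$$
The $W$ loop, also given in Ref. [6], differs from its SM value by an amount satisfying
$$-\frac{m_a^2\theta_a^2}{8\pi^2v^2}\le\Delta a_a(W)\le0. \tag{13}$$
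The $\tilde f_\Phi$ terms are also non-positive. We denote by $a_{a,0}$ the chirally enhanced part, meaning the part of the $f_\Phi$ term that is linear in $Y$.

### A. One Higgs doublet

The potential of model S is
$$V=\lambda\Big(|\Phi|^2-\frac{v^2}2\Big)^2+\Big[m_h^2+\lambda'\Big(|\Phi|^2-\frac{v^2}2\Big)\Big]|h|^2+\lambda_h|h|^4 .$$
Gauge invariance allows no cubic term. For $\lambda,\lambda_h>0$ and $\lambda'^2\le4\lambda\lambda_h$ we have $V\ge0$, so the electroweak vacuum is the global minimum for every $m_h$. There is one charged scalar, with
$$g^L_{ia}=\sum_cF_{ca}U_{ci},\qquad g^R_{ia}=\hat Y_{ia}. \tag{14}$$
The heavy neutrinos couple to left-handed leptons through their active component, so scalar mixing is not needed.

We first allow arbitrary $\mathcal M$, $F_{ab}$ and $Y_{Ia}$. The enhanced dipole amplitudes are proportional to the matrix
$$C_{ab}=\sum_ig^L_{ia}g^R_{ib}\,m_{n_i}f_\Phi(x_i)=(F^TX)_{ab},\qquad X_{cb}=\sum_iU_{ci}\hat Y_{ib}\,m_{n_i}f_\Phi(x_i).$$
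Its off-diagonal entries cause $e_b\to e_a\gamma$. The vector $w=(F_{\mu\tau},F_{\tau e},F_{e\mu})$ obeys $Fw=0$, so $w^TC=0$. If $C$ is diagonal with $C_{ee}C_{\mu\mu}\neq0$, it follows that
$$F_{\mu\tau}=F_{\tau e}=0,\qquad C_{\tau\tau}=0. \tag{15}$$
Thus enhanced shifts of both AMM without enhanced cLFV dipoles force the single entry $F_{e\mu}=F$ used in Eq. (6). They also exclude an enhanced shift of $a_\tau$.

From now on let $(a,b)=(e,\mu)$ or $(\mu,e)$. Equations (11), (14) and (15) give
$$|a_{a,0}|\le\frac{m_a|F|}{4\pi^2m_h}\sum_{i>3}|U_{bi}|\,|\hat Y_{ia}|\,\sqrt{x_i}\,f_\Phi(x_i).$$
With $x=e^{2t}$,
$$\sqrt x\,f_\Phi(x)=\frac{\sinh2t-2t}{16\sinh^3t},$$
which is even in $t$. The function $4\sinh^3t-3(\sinh2t-2t)$ vanishes at $t=0$, and its derivative is $12\sinh^2t\,(\cosh t-1)\ge0$. Hence $\sqrt x f_\Phi(x)\le1/12$, with equality at $x=1$. The Cauchy–Schwarz inequality and Eq. (5) then give
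$$\boxed{\;|a_{a,0}|\le\frac{m_a|F|\,\theta_bY_a}{48\pi^2m_h}=\frac{m_a}{24\pi^2v}\sqrt\delta\;\theta_bY_a\;} \tag{16}$$
for every heavy neutrino spectrum. The remaining terms are non-positive, so Eq. (16) also bounds any positive total one-loop shift.

The model of Eq. (6) attains this bound. Inserting Eq. (7) into Eq. (11), with $x_b=M_b^2/m_h^2$, gives its complete new one-loop contribution:
$$\Delta a_a=\frac{m_aF\kappa_a\theta_bM_b}{4\pi^2m_h^2}f_\Phi(x_b)-\frac{m_a^2}{4\pi^2m_h^2}\Big[\frac{F^2c_b^2}{24}+(F^2\theta_b^2+\kappa_a^2)\tilde f_\Phi(x_b)\Big]+\Delta a_a(W). \tag{17}$$
For $M_e=M_\mu=m_h$ and $F>0$, the first term is
$$a_{a,0}=\frac{m_a}{24\pi^2v}\sqrt\delta\;\theta_b\,\kappa_a,\qquad Y_a=|\kappa_a| . \tag{18}$$
Each AMM depends on its own coupling $\kappa_a$, which can have either sign. We have therefore shown the following.

*Fix $m_h$, $F$, $\theta_e$, $\theta_\mu$ and upper limits on $Y_e$, $Y_\mu$. The attainable pairs $(a_{e,0},a_{\mu,0})$ are exactly the rectangle defined by Eq. (16). Every point of it is realized with arbitrary light neutrino masses and mixing, and with cLFV amplitudes of order $\mu_X\mu_X^*$.*

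Neither new ingredient can be dropped. Without $h^\pm$ only Eq. (13) remains, and without the singlet fermions only a negative $\tilde f_\Phi$ term remains.

As an example, take $\theta_e^2=10^{-3}$, $\theta_\mu^2=\theta_\tau^2=10^{-5}$ and $M_a=m_h$. Equation (10) fixes $\delta=5.05\times10^{-4}$, and direct substitution gives
$$a_{\mu,0}=1.29\times10^{-9}\,\kappa_\mu,\qquad a_{e,0}=6.23\times10^{-13}\,\kappa_e,\qquad F=0.183\,\frac{m_h}{\rm TeV},\qquad y_e=0.182\,\frac{m_h}{\rm TeV}. \tag{19}$$
Here $y_e$ is the neutrino coupling of Eq. (6). Table I lists the required values of $\kappa_a$.

| Data | $\Delta a_\mu$ | $\kappa_\mu$ | $\Delta a_e$ | $\kappa_e$ |
|---|---|---|---|---|
| Present, Rb | $3.8\times10^{-10}$ | 0.295 | $3.4\times10^{-13}$ | 0.546 |
| Present, Cs | $3.8\times10^{-10}$ | 0.295 | $-10.2\times10^{-13}$ | $-1.64$ |
| Fitted in Ref. [6] | $2.51\times10^{-9}$ | 1.95 | $4.8\times10^{-13}$ | 0.771 |

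*Table I. Couplings that give the central values through Eq. (19).*

For $m_h\ge1$ TeV, the other terms of Eq. (17) change these shifts by less than 1%. The largest relative correction is $2.3\times10^{-11}$, for the muon in the last row at 1 TeV. All Yukawa couplings obey the limit $\sqrt{4\pi}$ used in Ref. [6] for
$$1\ {\rm TeV}\le m_h\le19\ {\rm TeV}.$$
In the first row they are all below one up to 5 TeV. Equation (8) requires $|\mu_{X,ab}|\lesssim10$ keV.

The remaining tree-level effects on precision data are small.

- The lepton universality ratios become $g_\mu/g_e=c_\mu/c_e$ and, from leptonic $\tau$ decays, $g_\tau/g_\mu=c_\tau c_e$ and $g_\tau/g_e=c_\tau c_\mu$. They move by about $5\times10^{-4}$ at most, against errors of about $10^{-3}$ [21].
- The invisible $Z$ width gives $N_\nu=\sum_ac_a^4=2.998$, compared with the measured $2.9963\pm0.0074$ [22].
- The value of $|V_{ud}|^2$ inferred from $\beta$ decay is multiplied by $c_e^2=0.999$. This has the sign and roughly the size of the present first-row unitarity deficit [23]. The link between $h^\pm$ and that deficit is known [9, 19].

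The price of removing the second doublet is a sizable non-unitarity, which makes the model testable. For $Y_\mu\le\sqrt{4\pi}$, Eq. (16) shows that a positive shift requires
$$\theta_e^2\,\delta\ge2.4\times10^{-8}\,\big(\Delta a_\mu/10^{-9}\big)^2. \tag{20}$$
A shift of the *muon* AMM thus demands non-unitarity in the *electron* row.

As in other chirally enhanced models [24], the loop also corrects the lepton masses. Here the relative correction is of order $3a_{a,0}m_h^2/m_a^2$, so large $m_h$ involves a cancellation against the tree-level mass.

The construction also carries over to any THDM type with $\Phi_N=\Phi_e$. The flavor symmetry forbids the cubic scalar coupling, so the charged scalars do not mix, and they may be degenerate. The extra doublet adds only one-loop terms independent of $\kappa_a$. Requirements 3 and 4 are therefore unnecessary even with the field content of Ref. [6].

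### B. Two Higgs doublets

We now return to model T. Its charged states are $H^+=c_\varphi h_1^+-s_\varphi h_2^+$ and $h^+=s_\varphi h_1^++c_\varphi h_2^+$, with $m_1\le m_2$. Let $f_H=\cot\beta$ if $\Phi_N=\Phi_2$ and $f_H=-\tan\beta$ if $\Phi_N=\Phi_1$. Define $f_e$ in the same way for $\Phi_e$. Using Eq. (4),
$$g^{L,k}_{ia}=-\frac{\sqrt2f_H}{v}\,m_{n_i}U^*_{ai}O_k,\qquad g^{R,k}_{ia}=O'_k\hat Y_{ia}+\frac{\sqrt2f_em_a}{v}\,U_{ai}O_k,$$
where $O=(c_\varphi,-s_\varphi)$ and $O'=(s_\varphi,c_\varphi)$. With $G(x)=xf_\Phi(x)$, Eq. (11) gives
$$a_{a,0}=\frac{m_af_Hs_{2\varphi}}{4\sqrt2\pi^2v}\sum_{i>3}{\rm Re}(U^*_{ai}\hat Y_{ia})\,\big[G(x_{i1})-G(x_{i2})\big]. \tag{21}$$
For degenerate heavy neutrinos and small $\theta_a$, this reduces to the dominant term of Ref. [6].

For a neutrino of mass $M$, set $u^2=(1-z)M^2/z$. Equation (12) becomes
$$G(M^2/m^2)=\frac12\int_0^1\frac{z\,u^2}{m^2+u^2}\,dz\le\frac14 .$$
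The $f_e$ part of the $f_\Phi$ term is therefore at most $m_a^2|f_Hf_e|\theta_a^2/(8\pi^2v^2)$ in modulus. Apart from it and $a_{a,0}$, all charged-loop shifts are non-positive. Furthermore,
$$G\Big(\frac{M^2}{m_1^2}\Big)-G\Big(\frac{M^2}{m_2^2}\Big)=\frac12\int_0^1\frac{z\,u^2(m_2^2-m_1^2)}{(m_1^2+u^2)(m_2^2+u^2)}\,dz .$$
The denominator equals
$$(u^2-m_1m_2)^2+u^2(m_1+m_2)^2. \tag{22}$$
It is thus at least $u^2(m_1+m_2)^2$, and it is also at least $m_1^2m_2^2$. We insert each lower bound in turn and apply the Cauchy–Schwarz inequality to Eq. (21). If $M_{\max}$ is the largest neutrino mass, the result is
$$\boxed{\;|a_{a,0}|\le\frac{m_a|f_H|Y_a}{16\sqrt2\pi^2v}\;\theta_a\;|s_{2\varphi}|\;\frac{m_2-m_1}{m_2+m_1}\;\min\Big\{1,\;\frac{M_{\max}^2(m_1+m_2)^2}{m_1^2m_2^2}\Big\}\;} \tag{23}$$
The last four factors are the four requirements of Ref. [6], now valid for every neutrino mass matrix and flavor structure.

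The constant is optimal. Take one ISS pair of mass $M$, with $Y$ coupling $e^c_a$ to $S_a$. By Eq. (7), the sum in Eq. (21) is $\theta_ac_aY_a[G(x_1)-G(x_2)]$. For $m_1\ll M\ll m_2$ the bracket tends to $1/4$, so the ratio of the two sides of Eq. (23) tends to one as $\theta_a\to0$.

Equation (23) does not fall when $m_2\to\infty$ at fixed $\varphi$, which Ref. [6] treats as a free parameter. We now show that this limit destabilizes the vacuum. The potential is
$$V=V_2+V_4+(\mu_c\,\Phi_1\cdot\Phi_2\,h^-+{\rm h.c.}),$$
where the quadratic and quartic parts may be completely general. Let $\bar\lambda>0$ be the smallest number for which
$$V_4\le\bar\lambda\,(|\Phi_1|^2+|\Phi_2|^2+|h|^2)^2 \tag{24}$$
holds for all field values. We expand in bilinears, as in Refs. [15, 25], and test a charge-breaking direction, as in Ref. [26].

In the Higgs basis, let $K$ denote the set $(H_i^\dagger H_j,|h|^2)$. Its vacuum value $K_0$ has only $H_1^\dagger H_1=v^2/2$ non-zero. The part $V_2$ is linear in $K$, and $V_4=Q(K)$ is a quadratic form. On expanding about $K_0$, stationarity removes the terms linear in $H_1^\dagger H_1-v^2/2$ and in $H_1^\dagger H_2$. Hence, exactly,
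$$V-V_{\rm vac}=A|H_2|^2+B|h|^2+Q(K-K_0)+(\mu_cH_1\cdot H_2\,h^-+{\rm h.c.}). \tag{25}$$
The term $Q$ does not contribute to the charged mass matrix. That matrix has diagonal entries $A,B$ and an off-diagonal entry of modulus $|\mu_c|v/\sqrt2$. Therefore, for every $\omega$,
$$(A+\omega)(B+\omega)-\tfrac12|\mu_c|^2v^2=(m_1^2+\omega)(m_2^2+\omega),\qquad |s_{2\varphi}|(m_2^2-m_1^2)=\sqrt2|\mu_c|v. \tag{26}$$

Consider the configuration
$$H_1=\big(0,\sqrt{v^2/2+r^2}\big),\qquad H_2=(p,0),\qquad |h|=q,\qquad p^2+q^2=r^2,$$
with $p,q\ge0$ and the phase of $h$ chosen to make the cubic term negative. Then $K-K_0$ is itself the set of bilinears of the configuration $H_1=(0,r)$, $H_2=(p,0)$, $|h|=q$. Equation (24) gives $Q(K-K_0)\le4\bar\lambda r^4$. With $\omega=4\bar\lambda r^2$,
$$V-V_{\rm vac}\le(A+\omega)p^2+(B+\omega)q^2-2|\mu_c|\,pq\sqrt{v^2/2+r^2}.$$
If the electroweak vacuum is a global minimum, the right side is non-negative for every ratio $p/q$. Its determinant is then non-negative, which by Eq. (26) means
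$$(m_1^2+\omega)(m_2^2+\omega)\ge\frac{|\mu_c|^2\omega}{4\bar\lambda}. \tag{27}$$
Choosing $r$ such that $\omega=m_1m_2$ gives
$$\boxed{\;|\mu_c|\le2\sqrt{\bar\lambda}\,(m_1+m_2),\qquad\text{equivalently}\qquad|s_{2\varphi}|\,(m_2-m_1)\le2\sqrt{2\bar\lambda}\;v\;} \tag{28}$$

This constant is also optimal, because Eq. (28) is sufficient when Eq. (24) is an identity. Such a $V_4$ belongs to the family used in Ref. [6]. To prove sufficiency, put $\tau=|H_1|^2-v^2/2$ and $\rho^2=|H_2|^2+|h|^2$, so that $Q(K-K_0)=\bar\lambda(\tau+\rho^2)^2$. The cubic term is at least $-2|\mu_c||H_1||H_2||h|$. There are two cases.

- For $\tau\le0$, use $Q\ge0$ and $AB\ge|\mu_c|^2v^2/2\ge|\mu_c|^2|H_1|^2$. These make Eq. (25) non-negative.
- For $\tau>0$, use $Q\ge4\bar\lambda\tau\rho^2$. Then Eq. (25) is non-negative if Eq. (27) holds at $\omega=4\bar\lambda\tau$. This follows from Eq. (28), since Eq. (22) gives $(m_1^2+\omega)(m_2^2+\omega)\ge\omega(m_1+m_2)^2$.

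For this particular potential, the observed Higgs mass corresponds to $\bar\lambda\simeq0.13$.

If all quartic couplings of Ref. [6] are at most $4\pi$ in modulus, then $\bar\lambda\le4\pi$. Equation (28) then requires $|s_{2\varphi}|(m_2-m_1)\le2.5$ TeV. The window scanned there reaches 4.2 TeV, so part of it has no absolutely stable electroweak vacuum.

Combining Eqs. (23) and (28) eliminates the mixing angle:
$$\boxed{\;|a_{a,0}|\le\frac{m_a\sqrt{\bar\lambda}\,|f_H|\,\theta_aY_a}{8\pi^2(m_1+m_2)}\;} \tag{29}$$
The two saturating examples above can be combined at large $m_2$, so this constant cannot be lowered either. For the muon,
$$m_1+m_2\le42.4\ {\rm TeV}\times\sqrt{\bar\lambda}\,|f_H|\,Y_\mu\left(\frac{\theta_\mu^2}{10^{-3}}\right)^{1/2}\frac{10^{-9}}{|a_{\mu,0}|}. \tag{30}$$
A given enhanced shift thus bounds both charged Higgs masses from above, whatever the heavy neutrino spectrum.

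## IV. Conclusion

One charged singlet and ISS neutrinos suffice to shift $a_e$ and $a_\mu$ independently, with the SM Higgs doublet alone. Two of the four requirements of Ref. [6], and its second doublet, are thereby removed. The attainable range is exactly Eq. (16). An explicit flavor-protected model covers this range and fits any oscillation data. It reproduces both the present central values and the larger 2021 ones, for $m_h$ from 1 TeV up to a formal perturbative limit of 19 TeV. It can be tested through Eq. (20).

For the original two-doublet mechanism, Eq. (23) is an exact form of the four requirements. Vacuum stability adds a fifth, Eq. (28), and leads to the mass bound (29).

The AMM results are one-loop statements. In model T they concern the charged loops only, so two-loop Barr–Zee terms from light neutral scalars are not covered. Equation (28) concerns absolute stability at tree level and does not exclude a long-lived metastable vacuum. We have not made a global electroweak fit or computed loop corrections to $Z$ and Higgs decays, which may matter near the upper end of the mass range.
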